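# Softening and Antidamping of the Whole Collective Spectrum of a Photon Bose-Einstein Condensate with Thermo-Optic Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian ansatz predicts that the thermo-optic interaction lowers the dipole, quadrupole and breathing frequencies of a trapped photon condensate. Here the underlying Schrödinger–diffusion system is analysed without an ansatz. For slow thermal relaxation, the three shifts are proved for every coupling and diffusion length. A ladder argument then extends the softening to all modes in three non-perturbative regimes, which include the local limit at arbitrary coupling. Closed-form bounds show that, at long diffusion lengths, the violation of the Kohn theorem is much larger than the Gaussian value and no longer depends on the cooling by the mirrors. Finally, every oscillating mode of the model is shown to grow, for every relaxation time.

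*Introduction* – Light in a dye-filled microcavity can thermalise and condense [1]. Some of the absorbed light heats the solvent and lowers its refractive index. The photons therefore repel each other, with a delay and a range set by heat diffusion.

Stein, Vewinger and Pelster [2] studied the resulting dynamics by taking both the condensate and the temperature profile to be Gaussian. They found that three collective modes soften, so that the Kohn theorem fails, and they noticed small growth rates.

Earlier, a reduced effective trap frequency had been obtained in a highly nonlocal approximation [3], and an instability had been found for flat mirrors [4]. Later work eliminated the temperature by its Green's function, while keeping a Gaussian condensate [5]. For a single pump pulse, the heated solvent was treated as an adiabatic potential. The lowest level shifts were then computed to first order [6] and by numerical diagonalisation [7].

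These approaches concern a few levels and rely on an ansatz, an expansion or a truncation. This motivates the following bounds, which hold for the field equations themselves and control infinitely many modes at once.

*Model* – In oscillator units of a trap with frequency $\Omega$, the equations of Ref. [2] read

$$
i\partial_t\Psi=(H_0+\Theta)\Psi,\qquad \tau\,\partial_t\Theta=-A\Theta+g|\Psi|^2, \tag{1}
$$

$$
H_0=\tfrac12(-\nabla^2+r^2),\qquad A=1-\ell^2\nabla^2,\qquad \|\Psi\|=1 .
$$

Here $\Theta$ is the thermal potential and $\tau$ is the relaxation time set by the mirrors. The coupling $g=\tilde gN>0$ is the interaction strength times the photon number. The diffusion length $\sqrt{D_0\tau}$, in oscillator lengths, is denoted by $\ell\ge0$.

As in Ref. [5], the pump and loss term is dropped and $N$ is prescribed. For the parameters of Ref. [2], the temperature-dependent part of that term is about $10^{-16}$ times $\Theta$. All statements below refer to Eq. (1). The relevant effective coupling turns out to be

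$$
G=\frac{g}{\pi(1+4\ell^2)} . \tag{2}
$$

*Method* – Let $\Psi=e^{-i\mu t}\psi$, $\Theta=U$ be the steady state, and put

$$
\rho=\psi^2,\qquad L=H_0+U-\mu .
$$

The eigenvalues of $L$ are denoted by $\omega_{nm}$, where $n$ counts radial nodes and $m$ is the angular momentum. The normalised eigenfunctions are $\phi_{nm}$. Without interaction, $\omega_{nm}=2n+|m|$.

Result 3 below shows, with an error bound, that the $\omega_{nm}$ are the collective frequencies for $\tau\gg1$. The dipole, quadrupole and breathing modes correspond to $\omega_{01}$, $\omega_{02}$ and $\omega_{10}$.

Heating raises all levels of $H_0+U$, including $\mu$, so the sign of the frequency shifts is not obvious. The three lowest modes are treated by sum rules, as is customary for atomic condensates [8]. For the others, a ladder inequality between neighbouring levels is derived. Related factorisation arguments have been used to order degenerate oscillator levels under perturbations convex in $r^2$ [9], and to bound the gaps of a confined oscillator [10]. All proofs are given in the Supplemental Material.

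*Steady State* – The function $\psi$ minimises

$$
\langle\psi,H_0\psi\rangle+\frac g2\langle\rho,A^{-1}\rho\rangle
$$

at unit norm, and $U=gA^{-1}\rho$. This functional is strictly convex in $\rho$. The standard arguments [11] therefore give a unique positive minimiser, which is radial, smooth and rapidly decaying. By uniqueness, compactness and elliptic regularity, $\rho$ and its first two derivatives depend continuously on $(g,\ell)$ in the uniform norm.

Write $s=r^2$, let a prime denote $d/ds$, and put $u=-U'$. The ladder inequality requires

$$
u\ge0,\qquad u'\le u,\qquad U(0)<\mu+1 . \tag{3}
$$

These conditions are derived below from the field equations in the following cases:

- $G<1/2$;
- $\ell^2\ge1/8$ with radially non-increasing $\rho$;
- $\ell=0$ with $\mu<2+\sqrt5$.

For $\ell=0$ and $\mu\ge2+\sqrt5$, the heat instead flattens the centre of the trap:

$$
\tfrac12 s+U-\mu\le\tfrac12\max\{s-\tfrac72,\,0\}. \tag{4}
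$$

*Linearised Dynamics* – The first result establishes the prediction of Ref. [2] for all parameters.

**Result 1.** For every $g>0$ and $\ell\ge0$,

$$
\omega_{01}\le\Big(1+\frac{4G}{9}\Big)^{-1/2}<1,\qquad \omega_{02}<2,\qquad \omega_{10}<2 . \tag{5}
$$

The main result concerns the whole spectrum.

**Result 2.** Suppose that one of the following holds:

(i) $G<1/2$;

(ii) $\ell^2\ge1/8$ and $\rho$ is radially non-increasing, with $g$ arbitrary;

(iii) $g$ is arbitrary and $\ell$ lies below a positive threshold $\ell_0(g)$, which includes $\ell=0$.

Then there is a $d>0$, independent of $n$ and $m$, such that

$$
\omega_{nm}\le 2n+|m|-d\qquad\text{for all }(n,m)\ne(0,0). \tag{6}
$$

In regime (i), moreover,

$$
\omega_{nm}\ge(2n+|m|)\sqrt{1-2G}. \tag{7}
$$

To treat finite $\tau$, insert $\Psi=e^{-i\mu t}(\psi+\xi+i\eta)$ and $\Theta=U+w$ into Eq. (1). Modes proportional to $e^{\lambda t}$ obey

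$$
\lambda\xi=L\eta,\qquad \lambda\eta=-L\xi-\psi w,\qquad (\tau\lambda+A)w=2g\psi\xi . \tag{8}
$$

**Result 3.** For every $g>0$, $\ell\ge0$ and $\tau>0$ there are infinitely many non-real eigenvalues, and each satisfies

$$
\operatorname{Re}\lambda=\frac{\tau\|w\|^2}{4g\,\langle\xi,L^{-1}\xi\rangle}>0 . \tag{9}
$$

Each eigenvalue with $\operatorname{Im}\lambda>0$ and angular momentum $m$ lies within

$$
\delta=\frac{4g\max\rho}{\sqrt3\,\tau\,\omega_{\min}} \tag{10}
$$

of some $i\omega_{nm}\neq0$. Here $\omega_{\min}$ is the lowest positive eigenvalue of $L$. As $\tau\to\infty$ at fixed $g$ and $\ell$, exactly one eigenvalue of that sector tends to each $i\omega_{nm}\ne0$, and

$$
\tau\operatorname{Re}\lambda\to\frac{g}{\omega_{nm}}\int\rho\,|\phi_{nm}|^2\,d^2r . \tag{11}
$$

Thus the softening of all modes persists at finite $\tau$ once $\delta<d$. The growth noticed in Ref. [2] is an exact property of the model and affects every oscillating mode.

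*Summary and Experimental Perspective* – The three-mode prediction of Ref. [2] has been proved for all couplings and extended to the entire spectrum in regimes (i)–(iii). Its magnitude, however, needs revision. For $G<1/2$, Eqs. (5) and (7) give

$$
\sqrt{1-2G}\le\omega_{01}\le(1+4G/9)^{-1/2}. \tag{12}
$$

The shift therefore scales as $g/\ell^2$ for $\ell\gg1$. In contrast, the cumulant equations in the supplement of Ref. [2] give $1-\omega_{01}\approx g/[4\pi(1+2\ell^2)^2]$ at weak coupling, which scales as $g/\ell^4$.

Both $g$ and $\ell^2$ are proportional to the mirror relaxation time. Hence $G$, and with it the window (12), becomes independent of that time for $\ell\gg1$.

The values $D_0=9.16\times10^{-8}\,\mathrm{m^2/s}$ and $\tau\approx0.1\,\mathrm s$ quoted in Ref. [2], with an oscillator length of $7.5\,\mu\mathrm m$, yield $\ell^2\approx160$. For $\tilde g=10^{-4}$ and $N=10^5$ one has $G\approx5\times10^{-3}$, well inside regime (i). Equation (12) then gives

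$$
1.1\times10^{-3}<1-\omega_{01}<5.0\times10^{-3}.
$$

At $\Omega=2\pi\times37\,\mathrm{GHz}$ this is a shift of roughly 40 to 185 MHz in the beat note of the two lowest cavity levels. The Gaussian value is $8\times10^{-6}$. It becomes $1.2\times10^{-4}$ if $4D_0\tau$ is replaced by $D_0\tau$, as in Eq. (5) of Ref. [2]. The retardation error is negligible, $\delta<4\times10^{-10}$.

Two limitations remain. Outside regimes (i)–(iii), only the three modes of Result 1 are proved to soften. This matters for the short diffusion length $\ell^2\approx10^{-3}$ adopted in Ref. [5] when $G\ge1/2$, because $\ell_0(g)$ is not explicit. In addition, Eq. (1) omits damping by the dye, which has to exceed the rates (11) for the condensate to be stable.

# Supplemental Material

## Shape of the Steady State

### (a) Basic Relations

Put $b=4\ell^2$, $z=s/2+U-\mu$ and $f=-\psi'/\psi$. The steady state obeys

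$$
2(s\psi')'=z\psi,\qquad U-b(sU')'=g\rho . \tag{S1}
$$

In particular, $z(0)=-2f(0)$ and $\int_0^\infty z\psi\,ds=0$. Four consequences are used.

First, suppose that $z(0)<0$ and that $z$ changes sign only once. Then $2s\psi'=\int_0^s z\psi<0$ for $s>0$, so $f>0$.

Second, differentiating the heat equation gives

$$
u-b(su''+2u')=-g\rho',\qquad U''-b(sU''''+3U''')=g\rho'' . \tag{S2}
$$

The operators on the left are $1-\ell^2\nabla^2$ acting on radial functions in four and six dimensions. Their Green's functions are positive. Hence $\rho'<0$ implies $u>0$, and for $b>0$ it suffices that $\rho'\le0$. Likewise, $\rho''\ge0$ implies $u'\le0$.

Third, $u\ge0$ implies $f\le1/2$. Indeed, $\varphi=e^{-s/2}$ satisfies

$$
2[s(\psi'\varphi-\psi\varphi')]'=(U-\mu+1)\psi\varphi .
$$

The right side integrates to zero and its first factor is non-increasing. Its integrals over $[0,s]$ are therefore non-negative, which is the claim. It follows that $\rho\ge\rho(0)e^{-s}$, and normalisation gives $\rho(0)\le1/\pi$.

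Fourth, for $f>0$ define $\theta=f'/f$ and $\kappa=\rho''/\rho'=\theta-2f$. Equation (S1) and its derivative become

$$
z=-2f-2sf(\theta-f),\qquad s\kappa'=-\frac{z'}{2f}+f-2\theta-s\theta^2 . \tag{S3}
$$

### (b) Effective Coupling below One Half

Assume provisionally that $u\le1/2$. Then $z$ is non-decreasing, so $z(0)<0$, $0<f\le1/2$ and $u>0$.

By Eq. (S3), $\kappa(0)\le-3f(0)/2<0$, and $s\kappa'\le-3f<0$ at any zero of $\kappa$. Thus $\kappa<0$ everywhere. This means $\rho''>0$, so $u'\le0$.

For $b>0$, the heat-kernel representation of $A^{-1}$ and Jensen's inequality give

$$
U(0)\ge g\rho(0)\int_0^\infty\frac{e^{-t}\,dt}{1+bt}\ge\frac{g\rho(0)}{1+b}.
$$

Since $U(0)+b\,u(0)=g\rho(0)$, it follows that $u(0)\le g\rho(0)/(1+b)\le G$. For $b=0$ one has directly $u(0)=2g\rho(0)f(0)\le G$.

Therefore $\sup u\le1/2$ implies $\sup u\le G$. By Eq. (S2), $\sup u$ is continuous in $g$, and it vanishes at $g=0$. It thus cannot reach $1/2$ while $G<1/2$. This removes the provisional assumption and proves

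$$
0<u\le G,\qquad u'\le0,\qquad U(0)<\mu , \tag{S4}
$$

which implies Eq. (3).

### (c) Monotone Density

Let $b\ge1/2$ and $\rho'\le0$. Then $u>0$ and $U(0)-\mu=-2f(0)\le0$. By Eq. (S2), the ratio $y=u'/u$ obeys

$$
b(sy'+sy^2+2y)\le1 .
$$

Hence $y(0)\le1/(2b)$, and $y$ decreases wherever it exceeds $1/(2b)$. Thus $y\le1/(2b)\le1$, which proves Eq. (3).

### (d) Local Limit

For $b=0$ one has $U=g\rho$, $u=2Uf$ and

$$
(sz')'=\tfrac12-(su)'=\tfrac12+U(z+2sf^2). \tag{S5}
$$

So $sz'$ increases wherever $z\ge0$. If $z(0)\ge0$, then $z$ would remain positive, contradicting $\int z\psi\,ds=0$. Hence $z(0)<0$, and $z$ stays positive beyond its first zero $a$. Consequently $f>0$, $u>0$ and $u'/u=\kappa$.

Let $\mu<2+\sqrt5$, and suppose that there is a first point with $\kappa\ge1$. At that point $s\kappa'\ge0$ and $\theta\ge1+2f$. Inserting $z'=1/2-2Uf$ into Eq. (S3) gives

$$
U\ge2+3f+\frac1{4f},\qquad z\le-2f .
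$$

Then $\mu=U+s/2-z\ge2+5f+1/(4f)\ge2+\sqrt5$, a contradiction. This proves Eq. (3).

Now let $\mu\ge2+\sqrt5$. Since $z'(a)\ge0$, one has $u(a)\le1/2$. For $s\ge a$, Eq. (S5) gives $(su)'\le-Uz\le0$, so

$$
u\le\frac a{2s},\qquad \int_a^\infty Uz\,ds\le\frac a2 .
$$

Put $s=ae^x$ and $x_0=2U(a)/a$. Integrating the bound on $u$ yields

$$
U\ge\frac a2(x_0-x),\qquad z\ge\frac a2(e^x-1-x)\ge\frac{ax^2}{4}.
$$

With $ds\ge a\,dx$ it follows that

$$
\frac a2\ge\frac{a^3}{8}\int_0^{x_0}(x_0-x)x^2\,dx=\frac{U(a)^4}{6a}.
$$

Thus $\mu=a/2+U(a)\le a/2+(3a^2)^{1/4}$. For $a\le7/2$ the right side is below $4.22<2+\sqrt5$, so $a>7/2$. Finally, $z\le0$ on $[0,a]$ and $z'\le1/2$, which proves Eq. (4).

## Ladder Inequalities

Let $W$ be a smooth radial potential that is bounded together with its first two spatial derivatives. Let $E_{nm}$ denote the levels of $H_0+W$, and put $u=-W'$. If $u\ge0$, $u'\le u$ and $W(0)<E_{00}+1$, then

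$$
E_{n,m+1}\le E_{nm}+1\quad(m\ge0),\qquad E_{n+1,0}\le E_{n0}+2 . \tag{S6}
$$

### (a) Angular Step

On radial functions with measure $r\,dr$, consider the creation operator $C=-\partial_r+m/r+r$. It maps the oscillator basis of sector $m$ one-to-one onto that of sector $m+1$, up to normalisation. Moreover,

$$
C^\dagger=\partial_r+\frac{m+1}{r}+r,\qquad C^\dagger C=2(H_0+m+1),\qquad CC^\dagger=2(H_0+m).
$$

Set $E=E_{nm}$ and $k=2(E-W+m+1)$. By assumption, $k$ is bounded and bounded away from zero. One has

$$
2(H_0+W-E)=C^\dagger C-k .
$$

The min–max principle shows that $k^{-1/2}C^\dagger Ck^{-1/2}$ has $n+1$ eigenvalues in $(0,1]$. The same holds for $Ck^{-1}C^\dagger$, which has the same non-zero spectrum. Hence

$$
\|k^{-1/2}C^\dagger Q\|^2\le\|Q\|^2 \tag{S7}
$$

on an $(n+1)$-dimensional space of functions $Q$ in sector $m+1$.

Write $Q=k^{1/2}q$ and $\varepsilon=\partial_rk/(2k)=2ru/k$. Then $k^{-1/2}C^\dagger Q=(C^\dagger+\varepsilon)q$. One integration by parts turns Eq. (S7) into

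$$
\langle q,[2(H_0+W-E-1)+Z]q\rangle\le0,
$$

where

$$
Z=-\partial_r\varepsilon+\Big(\frac{2m+1}{r}+2r\Big)\varepsilon+\varepsilon^2
=\frac{4[mu+s(u-u')]}{k}+\frac{12su^2}{k^2}\ge0 .
$$

The min–max principle now gives the first inequality in Eq. (S6).

### (b) Radial Step

Take $m=0$. The annihilation operator $B=\partial_r+r$ maps sector 0 to sector 1 and has a one-dimensional kernel. With the same $k$ as before,

$$
2(H_0+W-E-2)=B^\dagger B-k,\qquad B^\dagger=-\partial_r-\frac1r+r .
$$

For real $Q$ in sector 1,

$$
\|k^{-1/2}C^\dagger Q\|^2-\|k^{-1/2}B^\dagger Q\|^2
=2\int_0^\infty\frac{\partial_r(r^2Q^2)}{k}\,dr
=8\int_0^\infty\frac{u\,r^3Q^2}{k^2}\,dr\ge0 .
$$

By Eq. (S7), $Bk^{-1}B^\dagger$ therefore has at least $n+1$ eigenvalues in $(0,1]$. The operator $k^{-1/2}B^\dagger Bk^{-1/2}$ has these eigenvalues and also the eigenvalue zero. Hence $H_0+W$ has at least $n+2$ radial levels not exceeding $E+2$, which completes the proof of Eq. (S6).

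## Frequency Bounds

### (a) Proof of Result 1

Put $D=\mathbf r\cdot\nabla$, $\Sigma=\int r^2\rho$ and $\Pi=\int|\nabla\psi|^2$. In two dimensions, $\int DU\,\nabla^2U=0$ and $D\nabla^2=\nabla^2D-2\nabla^2$. Together with $g\rho=AU$ this gives

$$
Y:=-\int\rho\,DU=\frac1g\int U^2>0,
$$

$$
J:=\int D\rho\,DU=\frac1g\int\big[(DU)^2+\ell^2|\nabla DU|^2\big]>0 .
$$

The virial theorem for $L$ reads $\Pi=\Sigma-Y$, and the uncertainty relation is $\Pi\Sigma\ge1$. In particular, $\Sigma>1$.

The function $U/g$ is a probability density with second moment $S=\Sigma+b$. Pairing it with $\max\{3S-r^2,0\}$ and applying the Cauchy–Schwarz inequality gives $Y\ge4g/(9\pi S)$. Therefore

$$
\Sigma^2-1\ge\Sigma Y\ge\frac{4g\,\Sigma}{9\pi(\Sigma+b)}\ge\frac{4G}{9}.
$$

The trial function $x\psi$ yields $\omega_{01}\le1/\Sigma$, which proves the dipole bound.

For the other two modes take $F_\pm=(x^2\pm y^2)/2$ and define $M_j=\langle F_\pm\psi,L^jF_\pm\psi\rangle$. The square of the lowest positive frequency in the corresponding sector is at most $M_3/M_1$, and $M_1=\Sigma/2$.

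The function $-LF_\pm\psi$ is the infinitesimal change of $\psi$ under the norm-preserving rescaling $(x,y)\to(e^tx,e^{\pm t}y)$. Since $L\psi=0$, the moment $M_3$ is half the second $t$-derivative of the expectation value of $L$:

$$
M_3=\Pi+\Sigma+\frac12\int\rho\,(x\partial_x\pm y\partial_y)^2U .
$$

Integration by parts shows that the last integral equals $2Y-J$ for the upper sign and $-J/2$ for the lower sign. Hence

$$
\omega_{10}^2\le4-\frac J\Sigma<4,\qquad \omega_{02}^2\le4-\frac{4Y+J}{2\Sigma}<4 .
$$

### (b) Proof of Result 2

Whenever Eq. (3) holds, iterating Eq. (S6) with $W=U$ gives

$$
\omega_{0m}\le\omega_{01}+|m|-1\quad(m\neq0),\qquad \omega_{nm}\le\omega_{10}+2(n-1)+|m|\quad(n\ge1).
$$

By Result 1, this proves Eq. (6) with $d=\min\{1-\omega_{01},\,2-\omega_{10}\}$. Regimes (i) and (ii) are thereby settled, as is the case $\ell=0$, $\mu<2+\sqrt5$.

For $\ell=0$ and $\mu\ge2+\sqrt5$, Eq. (4) states that

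$$
L\le H_0+\bar W,\qquad \bar W=-\tfrac12\min\{s,\tfrac72\}.
$$

The potential $\bar W$ is a uniform limit of smooth, bounded, non-increasing potentials that are convex in $s$. Furthermore, $\bar W(0)=0<\bar E_{00}$. Its levels $\bar E_{nm}\ge\omega_{nm}$ therefore obey Eq. (S6).

With $c=e^{-7/2}$, the matrix of $H_0+\bar W$ in the two lowest radial oscillator states is

$$
\frac12\begin{pmatrix}1+c&1-\frac92c\\[2pt] 1-\frac92c&3+\frac{89}{4}c\end{pmatrix}.
$$

Its larger eigenvalue is below $1.97$, so $\bar E_{10}<1.97$. The lowest oscillator state with $m=2$ gives

$$
\bar E_{02}\le\tfrac32+\tfrac{129}{16}c<1.75 .
$$

Iterating Eq. (S6) from these two levels covers every mode except the dipole, which is covered by Result 1.

Thus Eq. (6) holds for $\ell=0$ and all $g$. Changing $\ell$ moves every $\omega_{nm}$ by at most twice the uniform change of $U$. Continuity therefore yields regime (iii).

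It remains to prove Eq. (7). Put $\omega_c=\sqrt{1-2G}$. By Eq. (S4), the function $Gs+U$ is convex and non-decreasing in $s$. The total potential is thus $\omega_c^2r^2/2$ plus a convex function of $\mathbf r$.

For such potentials, Theorem 6.1 of Ref. [12] states that the ground state is $e^{-\omega_cr^2/2}$ times a log-concave function. By Caffarelli's theorem [13], the optimal transport map $T$ from the normalised Gaussian $\propto e^{-\omega_cr^2}$ to $\rho$ is then 1-Lipschitz. By uniqueness, it commutes with rotations.

Milman's contraction argument [14] now applies in each sector. One has

$$
\langle F\psi,LF\psi\rangle=\tfrac12\int|\nabla F|^2\rho .
$$

The substitution $F\mapsto F\circ T$ preserves the weighted norm and the angular momentum, and it does not increase this quadratic form. By the min–max principle, $\omega_{nm}$ is at least the Gaussian eigenvalue $\omega_c(2n+|m|)$.

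## Growth Rates

Let $\operatorname{Im}\lambda>0$. Equation (8) forces $\xi\ne0$ and $\xi\perp\psi$. Let $P$ project onto the complement of $\psi$. Eliminating $\eta$ and $w$ shows that Eq. (8) is equivalent to

$$
[\mathcal F(\lambda)+\mathcal R(\lambda)]\xi=0,\qquad \mathcal F=\lambda^2L^{-1}+L,\qquad \mathcal R=2gP\psi(\tau\lambda+A)^{-1}\psi P .
$$

Pairing with $\xi$ gives

$$
\alpha\lambda^2+\beta+I=0,\qquad I=\int_1^\infty\frac{d\nu(x)}{\tau\lambda+x}. \tag{S8}
$$

Here $\alpha=\langle\xi,L^{-1}\xi\rangle>0$ and $\beta=\langle\xi,L\xi\rangle\ge\omega_{\min}^2\alpha$. The positive measure $\nu$ is the spectral measure of $A$ in the vector $\sqrt{2g}\,\psi\xi$. Since $\int d\nu/|\tau\lambda+x|^2=\|w\|^2/(2g)$, the imaginary part of Eq. (S8) is Eq. (9).

Write $\lambda=|\lambda|e^{i\vartheta}$, where now $0<\vartheta<\pi/2$. Then $\arg I\in(-\vartheta,0)$. Multiplying Eq. (S8) by $e^{i\vartheta}$ and taking the imaginary part gives $\sin3\vartheta<0$. Doing the same with $e^{-i\vartheta}$ gives $\alpha|\lambda|^2>\beta$. Hence

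$$
\operatorname{Im}\lambda>\tfrac{\sqrt3}{2}\,\omega_{\min}.
$$

Within sector $m$, the spectral theorem and $|\lambda+i\omega|>\omega$ yield

$$
\|\mathcal R\|\le\frac{2g\max\rho}{\tau\operatorname{Im}\lambda},\qquad
\|\mathcal F^{-1}\|\le\frac1{\min_n|\lambda-i\omega_{nm}|}, \tag{S9}
$$

where the zero mode is omitted. At an eigenvalue the product of these norms is at least one, which proves Eq. (10).

The operator Rouché theorem [15] states that $\mathcal F+\mathcal R$ and $\mathcal F$ have equally many characteristic values, counted with multiplicity, inside any contour on which $\|\mathcal R\mathcal F^{-1}\|<1$. It is applied twice.

First, $U$ is bounded, so $\omega_{n1}-2n$ is bounded. Infinitely many gaps of this sequence of levels therefore exceed one. Take rectangles with vertical sides $\operatorname{Re}\lambda=\pm1/2$ and horizontal sides through the midpoints of successive such gaps. By Eq. (S9), all sufficiently high rectangles satisfy the Rouché condition. Each of them contains an eigenvalue, so there are infinitely many for every $\tau$.

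Second, the levels within a sector are simple. For large $\tau$, any small circle around $i\omega_{nm}$ therefore contains exactly one eigenvalue.

As $\tau\to\infty$, one has $\|\mathcal R\|\to0$ at this eigenvalue, so the normalised $\xi$ tends to $\phi_{nm}$ up to a phase. In addition, $\tau\lambda(\tau\lambda+A)^{-1}$ tends strongly to the identity. Hence

$$
\tau^2\|w\|^2\to\frac{4g^2}{\omega_{nm}^2}\int\rho|\phi_{nm}|^2,\qquad \alpha\to\frac1{\omega_{nm}}.
$$

Inserting these limits into Eq. (9) gives Eq. (11).
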